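\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Braneworld Stars: Existence of a Complete\\ and Regular Five-Dimensional Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Within the two-brane Randall--Sundrum model, we prove that general relativistic stars of arbitrary compactness have counterparts solving the full five-dimensional Einstein equations. Take any static perfect fluid star whose density is a non-decreasing $C^{1,\alpha}$ function of the enthalpy. For strong enough warping and large enough tension, there is a braneworld star with the same equation of state and central pressure. Its bulk is empty, has bounded curvature and no horizon, and tends to the Randall--Sundrum vacuum. No closure condition is imposed on the brane. The Weyl stresses are determined by the bulk, and we obtain them with an error bound.
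\end{abstract}

\section{Introduction}

The Einstein equations induced on a Randall--Sundrum brane \cite{RS,SMS} contain the projected Weyl tensor $\mathcal E_{\mu\nu}$, which they do not determine. For a static star one function is left free \cite{GM,VW}. Ovalle \cite{O7,O9} fixed it by a condition of minimal anisotropy, and thereby attached to every general relativistic star a solution of the brane equations with the correct low energy limit. This minimal geometric deformation has since produced exact interiors, exterior matchings and a general decoupling method \cite{OL,OGC,COR,O17}. Other closure relations are still being proposed for neutron stars \cite{SLM}. All these constructions are four-dimensional, and they leave open whether a regular five-dimensional spacetime contains the star.

Several partial answers are known. Analytic embedding theorems \cite{DR} and Taylor expansions \cite{COR14} describe a neighbourhood of the brane. Exact solutions arise by slicing a known bulk, which dictates the matter \cite{CGKM}, or by admitting matter in the bulk \cite{NK}. Weak fields have been treated to first and second order \cite{GT,KT}, and Wiseman constructed strongly gravitating stars on a single brane numerically \cite{W1}. The closest work is that of Wiseman \cite{W2} and of Kanno and Soda \cite{KS}. They solve the two-brane model in a formal derivative expansion, whose leading order is a scalar--tensor theory. To our knowledge, it has not been proved that a star of prescribed matter has a global regular vacuum bulk, or that this expansion approximates a true stellar solution.

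Our goal is to prove both statements, with no weak field assumption. The star lies on the positive tension brane, and an empty negative tension brane closes the bulk. The induced geometry solves the same brane equations as in \cite{O9}, inside and outside the star, and now comes with its bulk. The limiting equations in Section 4 are those of \cite{W2,KS}. The splitting of a field into a homogeneous part and a small remainder is used in \cite{W2} and in the theory of thin domains \cite{HR}. What we add is a reduction of the exact equations that loses no derivatives, a proof that the limiting problem is solvable and non-degenerate for every star considered, and estimates uniform in the tension.

\section{Non-closure and the five-dimensional boundary problem}

We use the signature $(-++++)$. Let $\ell$ be the AdS radius, and choose units with $\kappa_5^2=8\pi\ell$, so that the tensions are $\pm\sigma$ with $\sigma=3/(4\pi\ell^2)$. One half of the $Z_2$ symmetric bulk is $\mathbb R\times\mathbb R^3\times[0,1]$, with last coordinate $y$. Let $K_{\mu\nu}$ be the extrinsic curvature of the surfaces $y=\text{const}$, with the normal pointing to increasing $y$. The field equations and junction conditions are
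\begin{equation}\label{5d}
R_{AB}=-\frac4{\ell^2}g_{AB},\qquad
K^\mu_\nu\big|_{y=0}=-\frac{\delta^\mu_\nu}\ell-4\pi\ell\Big(T^\mu_\nu-\frac T3\delta^\mu_\nu\Big),\qquad
K^\mu_\nu\big|_{y=1}=-\frac{\delta^\mu_\nu}\ell .
\end{equation}
The Randall--Sundrum vacuum has two flat branes a distance $\ell\ln(1/\Omega)$ apart, where $0<\Omega<1$ is the ratio of their warp factors. Any solution of (\ref{5d}) induces at $y=0$ the equations $G_{\mu\nu}=8\pi T_{\mu\nu}+O(1/\sigma)-\mathcal E_{\mu\nu}$, where the $O(1/\sigma)$ term is quadratic in $T_{\mu\nu}$ \cite{SMS}.

We write the brane metric in terms of the proper distance $r$ from the centre,
\begin{equation}\label{brane}
h=-e^{2a}dt^2+dr^2+S^2g_{S^2},\qquad S=re^{\beta},\qquad \beta(0)=0,\quad a(\infty)=0 .
\end{equation}
With $\Delta=\partial_r^2+\frac2r\partial_r$ and $\cD=\partial_r^2+\frac3r\partial_r+\frac1{r^2}$, its scalar curvature is
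\begin{equation}\label{scal}
R(h)=-4\cD\beta-2\Delta a+\frac{2(e^{-2\beta}-1+2\beta)}{r^2}-6\beta'^2-4a'\beta'-2a'^2 .
\end{equation}
The equation of state is given in terms of the logarithmic enthalpy $H$ by functions $\hat\rho,\hat p$ with $d\hat p/dH=\hat\rho+\hat p$. The equilibrium condition $p'=-(\rho+p)a'$ is then solved by
\begin{equation}\label{matter}
\rho=\hat\rho(H),\qquad p=\hat p(H),\qquad H=H_c+a(0)-a(r).
\end{equation}
We assume that $\hat\rho=\hat p=0$ for $H\le0$, that $\hat\rho$ is positive and non-decreasing for $H>0$, and that $\hat\rho\in C^{1,\alpha_0}_{\rm loc}(\mathbb R)$ for some $0<\alpha_0<1$. The degenerate Fermi gas and all polytropes of index greater than one qualify. By a \emph{general relativistic star} $h_*$ we mean a solution (\ref{brane}), (\ref{matter}) of $G_{\mu\nu}=8\pi T_{\mu\nu}$ with $H_c>0$, a regular centre, $S'>0$, a finite radius and a Schwarzschild exterior. Fix $0<\alpha<\alpha_0$ and $0<\delta<1$, and put $\jr=(1+r^2)^{1/2}$.

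\begin{theorem}
For every general relativistic star $h_*$ there is $\Omega_0>0$, and for every $\Omega\in(0,\Omega_0)$ there is $\ell_0>0$, such that for $0<\ell<\ell_0$ the problem (\ref{5d}) has a static, spherically symmetric solution $g$ with the same equation of state and central pressure. It has the following properties.
\begin{enumerate}
\item[(a)] The metric is $C^{1,\alpha}$ up to both branes, and $C^2$ off the axis $r=0$. Its Riemann tensor is bounded in a static orthonormal frame, and $g_{tt}$ is bounded away from zero. It differs by $O(r^{-\delta})$ from the vacuum with parameter $\Omega$.
\item[(b)] The fluid has bounded support, and the induced metric satisfies
\[
\sum_{j=0}^2\jr^{\delta+j}\big(|\partial_r^j(a-a_*)|+|\partial_r^j(\beta-\beta_*)|\big)\le C\,\Omega^2+C_\Omega\,\ell .
\]
\item[(c)] On $h_*$ the equation $\Box\Psi=\frac{4\pi}3(\rho-3p)\Psi$ has a unique regular radial solution $\Psi_*$ tending to $1$. It is positive, and, uniformly in orthonormal components,
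\begin{equation}\label{closure}
\big|\mathcal E_{\mu\nu}+\Omega^2\Psi_*^2\,G_{\mu\nu}(\Psi_*^2h_*)\big|\le C\,\Omega^4+C_\Omega\,\ell .
\end{equation}
\end{enumerate}
Here $C$ is independent of $\Omega$ and $\ell$, and $C_\Omega$ is independent of $\ell$. If $\hat\rho\in C^4$, then $C_\Omega\ell$ can be replaced by $C_\Omega\ell^2=O(1/\sigma)$, and the solution is locally unique in the gauge and norms of Section 3.
\end{theorem}

Some smoothness of the density is necessary. By (\ref{5d}), the three spatial principal curvatures of the brane equal $-1/\ell-4\pi\ell\rho/3$. By the Codazzi equation, one orthonormal component of the bulk Riemann tensor on the brane is then $\pm4\pi\ell\rho'/3$. Bounded curvature therefore requires a Lipschitz density, and no star with a density jump at its surface can satisfy (a); compare \cite{Der}.

\section{Generating a closed system in the bulk}

Put $\ep=\ell/4$, and let a bar denote the value at $y=0$. We look for a metric
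\begin{equation}\label{metric}
g=-e^{2a}dt^2+e^{2c}dr^2+e^{2b}g_{S^2}+n^2dy^2=h^{(y)}+n^2dy^2
\end{equation}
parametrized by functions $\phi(r,y)$, $A(r,y)$, $\zeta(r,y)$ and $\beta(r)$, with $\bar\zeta=0$:
\begin{equation}\label{ansatz}
\begin{gathered}
V=y+\phi,\qquad n=\ep/V,\qquad a=A-\tfrac14\ln V,\\
c=\tfrac14\ln(\bar\phi/V)+\tfrac13(\bar A-A+2\zeta),\qquad b=\ln r+\beta+c-\zeta .
\end{gathered}
\end{equation}
Then $h^{(0)}$ has the form (\ref{brane}). Also $e^{a+c+2b}/n$ is independent of $y$, which says that $y$ is a harmonic function. The vacuum is $\phi=\phi_\infty:=\Omega^4/(1-\Omega^4)$, $A=\frac14\ln\phi_\infty$, $\beta=\zeta=0$.

Define $\chi,\xi,\tau$ by
\[
\phi_y=\ep^2\chi,\qquad A_y=\ep^2\xi,\qquad V\zeta_y=\ep^2\tau .
\]
The trace of the extrinsic curvature is $K=-V_y/\ep=-4/\ell-\ep\chi$, and its eigenvalues are
\begin{equation}\label{K}
K_t=\frac K4+\ep V\xi,\qquad K_r=\frac K4+\frac\ep3(2\tau-V\xi),\qquad K_\theta=\frac K4-\frac\ep3(\tau+V\xi).
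\end{equation}
Hence $K^\mu_\nu K^\nu_\mu=K^2/4+\ep^2V^2Q$, with $Q=\frac43\xi^2+\frac23\tau^2/V^2$. For the four-metric $\gamma=V^{1/2}h^{(y)}$ set
\[
L_kf=\operatorname{div}_\gamma(V^{-k}\nabla f)
=V^{-k-1/2}e^{-2c}\Big[\Delta f+\big(a+c+2\beta-2\zeta+(\tfrac12-k)\ln V\big)_rf_r\Big].
\]
One has $\Box_gf=V^2(\ep^{-2}f_{yy}+L_{3/2}f)$ and $n^{-1}\Box_{h^{(y)}}n=-V^2L_{5/2}\phi$.

Let $E^A_B=R^A_B+4\ell^{-2}\delta^A_B$. We use the standard formulas
\[
R^y_y=-n^{-1}K_y-K^\mu_\nu K^\nu_\mu-n^{-1}\Box_{h^{(y)}}n,\qquad R^t_t=-\Box_ga,
\]
where $K_y=\partial_yK$. The equations $V^{-3/2}E^y_y=0$ and $V^{-2}(\frac14E^y_y-E^t_t)=0$ become
\begin{align}
V^{-1/2}\chi_y-\tfrac12V^{-3/2}\chi+V^{1/2}L_{5/2}\phi&=\ep^2\big(\tfrac14V^{-3/2}\chi^2+V^{1/2}Q\big),\label{F1}\\
\xi_y+\tfrac38V^{-2}\chi+L_{3/2}A&=\ep^2\big(\tfrac14Q-\tfrac3{16}V^{-2}\chi^2\big).\label{F2}
\end{align}
These are elliptic equations for $\phi$ and $A$. The equation $E_{ry}=0$ reads
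\[
\partial_r(K_t+2K_\theta)+a_r(K_t-K_r)+2b_r(K_\theta-K_r)=0.
\]
By (\ref{K}), it is
\begin{equation}\label{cod}
\tau_r+(a+3b)_r\,\tau=s_r+2Va_r\xi,\qquad s:=\tfrac12V\xi-\tfrac98\chi .
\end{equation}
The junction conditions for $K$ and $K_t$ are
\begin{equation}\label{bc}
\bar\chi=\tfrac{16\pi}3(\rho-3p),\qquad \bar\xi=12\pi(\rho+p)/\bar\phi,\qquad \chi|_{y=1}=\xi|_{y=1}=0 .
\end{equation}
Finally, at $y=0$ only, we impose the Gauss equation with $K^\mu_\nu$ taken from (\ref{5d}):
\begin{equation}\label{gauss}
R(h^{(0)})=8\pi(\rho-3p)-\frac{8\pi}\sigma\rho(\rho+3p).
\end{equation}
This is the equation integrated in \cite{O9}. Equations (\ref{F1})--(\ref{bc}) take the place of the constraint added there.

\subsection*{Function spaces}

We extend radial functions evenly to $r\in\mathbb R$. Up to order $C^{2,\alpha}$, the local H\"older norms of such a profile are equivalent to those of the radial function on $\mathbb R^3$. For $0<\ep\le1$ let
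\[
\|f\|_{k,q}=\sup_{r_0}\,\langle r_0\rangle^{q}\,\|f(r_0+\ep\,\cdot\,,\,\cdot\,)\|_{C^{k,\alpha}([-1,1]\times[0,1])},
\]
so that $\|fg\|_{k,q+q'}\le C\|f\|_{k,q}\|g\|_{k,q'}$. Let $Y^k$ be the space of even functions with $\|f\|_{k,2+\delta}<\infty$, and $\bar Y^k$ its $y$-independent part. We also use, with the evident norms,
\begin{gather*}
\bar X=\{U(r)\text{ even}:\ U(\infty)=0,\ \ U'',\,U'/r\in\bar Y^0\},\qquad Z=\{\beta\in\bar X:\ \beta(0)=0\},\\
X=\{f=\bar f+\ep^2\tilde f:\ \bar f\in\bar X,\ \tilde f\in Y^2,\ \tilde f|_{y=0}=0\}.
\end{gather*}
For $\beta\in Z$ we have $\beta/r^2\in\bar Y^0$. For $f\in X$ the quantities
\begin{equation}\label{basic}
\|f\|_{0,\delta},\quad \|f_r\|_{0,1+\delta},\quad \|\Delta f\|_{Y^0},\quad \ep^{-2}\|f-\bar f\|_{Y^2},\quad \ep^{-1}\|(f-\bar f)_r\|_{0,2+\delta}
\end{equation}
are at most $C\|f\|_X$. From now on constants are independent of $\ep$.

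The operator $\cI f(r)=\int_0^1t^2f(tr)\,dt$ is bounded on $Y^0$, because $\delta<1$ gives $\int_0^1t^2\langle tr\rangle^{-2-\delta}dt\le C\jr^{-2-\delta}$. The regular solutions of $\Delta U=f$ and $\cD\beta=f$ satisfy
\begin{equation}\label{hardy}
U'/r=\cI f,\qquad \beta/r^2=\cI^2f,\qquad \beta'/r=\cI f-\cI^2f .
\end{equation}
So $\Delta:\bar X\to\bar Y^0$ and $\cD:Z\to\bar Y^0$ have uniformly bounded inverses.

Our unknown is $u=(\phi,A,\beta)$, with $\phi-\phi_\infty\in X$, $A-\frac14\ln\phi_\infty\in X$ and $\beta\in Z$. We work on bounded sets where $\phi$ has a positive lower bound. A map is called \emph{uniformly smooth} if, on such sets, it and its first two derivatives are bounded independently of small $\ep$.

\begin{lemma}\label{lcod}
For small $\ep$, equation (\ref{cod}) with $\zeta=\ep^2\int_0^y\tau V^{-1}dy$ has a solution vanishing at $r=0$, such that $\tau$, $\ep\tau_r$, $\ep^{-2}\zeta$ and $\ep^{-1}\zeta_r$ are uniformly smooth functions of $u$ in the norm $\|\cdot\|_{0,2+\delta}$.
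\end{lemma}

\begin{proof}
Put $\omega=r^{-3}e^{a+3b}=V^{-1}\bar\phi^{3/4}e^{\bar A+3\beta-\zeta}$. Integrating (\ref{cod}) from the axis, and then by parts, gives
\begin{equation}\label{tau}
\tau=\frac r\omega\int_0^1t^3\big[\omega(s_r+2Va_r\xi)\big](tr)\,dt
=s-\frac1\omega\,\cI\big[(3\omega+r\omega_r)s-2r\omega Va_r\xi\big].
\end{equation}
Regard the right side as a map of $\tau$, through $\zeta$, on the ball $\|\tau\|_{0,2+\delta}+\|\ep\tau_r\|_{0,2+\delta}\le M$. On this ball $\zeta=O(M\ep^2)$ and $\zeta_r=O(M\ep)$ in $\|\cdot\|_{0,2+\delta}$. If $M\ep\le1$, it follows that $\|\omega^{\pm1}\|_{0,0}$ and $\|\omega_r\|_{0,1}$ are bounded independently of $M$. In these norms $\omega^{\pm1}$ and $\omega_r$ depend on $\tau$ with Lipschitz constant $O(\ep)$.

Since $s,\xi\in Y^1$, the second expression in (\ref{tau}) bounds the image $\tau$ in $\|\cdot\|_{0,2+\delta}$. The first expression bounds $\ep\tau/r$, and then (\ref{cod}) bounds $\ep\tau_r$. For $M$ large and then $\ep$ small, the map is thus a contraction of the ball. It is composed of products, smooth functions and uniformly bounded linear operators, so its fixed point is uniformly smooth in $u$.
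\end{proof}

We always determine $\zeta$ in this way. The remaining Einstein equations then follow from those we have imposed.

\begin{lemma}\label{lprop}
If $u$ solves (\ref{F1}), (\ref{F2}), (\ref{bc}) and (\ref{gauss}), with $\rho,p$ given by (\ref{matter}) in terms of $\bar a$, then $g$ solves (\ref{5d}) and has property (a).
\end{lemma}

\begin{proof}
\emph{Junction conditions.} At $y=0$, (\ref{bc}) gives $s=24\pi p$. The right side of (\ref{cod}) is then $24\pi(p'+(\rho+p)\bar a')=0$. It also vanishes at $y=1$. So $\tau=0$ on both branes by (\ref{tau}), and (\ref{K}) gives all the junction conditions.

\emph{Differentiability.} Only $\zeta_{yy}$ and $\zeta_{rr}$ are in question. The second expression in (\ref{tau}) can be differentiated in $y$, which shows that $\zeta_{yy}$ is continuous and bounded. Next put $\eta=\zeta-\frac12A+\frac98\ln V$, so that $V\eta_y=\frac98+\ep^2(\tau-s)$. By (\ref{cod}),
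\[
\partial_y\eta_r=\ep^2V^{-1}\big(2Va_r\xi-(a+3b)_r\tau\big)-V_r\eta_y/V .
\]
Here $(a+3b)_r$ equals $3/r-\eta_r$ plus a $C^1$ function. This is therefore a linear ordinary differential equation in $y$ for $\eta_r$. Its coefficient $\ep^2\tau/V$ and its initial value are $C^1$ in $r$. Its source is $C^1$ in $r$ for $r>0$, with derivative $O(1/r)$ near the axis, since $\tau=O(r)$. Hence $\zeta_{rr}$ is continuous for $r>0$ and is $O(1/r)$ near the axis.

Thus $g$ is $C^2$ for $r>0$. Since $\beta-\zeta$ is even, $C^{1,\alpha}$ and zero on the axis, $g$ is $C^{1,\alpha}$ in Cartesian coordinates, and $E^A_B=O(1/r)$ near the axis.

\emph{Remaining equations.} We know that $E^t_t=E^y_y=E_{ry}=0$. Put $\Sigma=E^r_r+2E^\theta_\theta$ and $\Theta=\frac12E^r_r-E^\theta_\theta$. The contracted Bianchi identities, which hold weakly for a $C^2$ metric, give
\[
\partial_y\Sigma=-2c_yE^r_r-4b_yE^\theta_\theta,\qquad
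\partial_r\big(ne^{a+3b}\Theta\big)=-\tfrac12ne^{a+3b}(a+b+\ln n)_r\,\Sigma .
\]
The Gauss identity is $\Sigma=R(h^{(y)})-K^2+K^\mu_\nu K^\nu_\mu+12/\ell^2$. So $\Sigma=0$ at $y=0$, by (\ref{gauss}) and the junction conditions. Fix $r_1$ and let $M(y)=\sup_{0<r\le r_1}r|\Sigma|$. Since $r^3\Theta\to0$ on the axis, the second identity gives $r|\Theta|\le CM(y)$ for $r\le r_1$. The first then gives $M(y)\le C\int_0^yM$. Hence $\Sigma=\Theta=0$.

\emph{Curvature.} The curvature of (\ref{metric}) consists of the Gauss curvature of the $(r,y)$ base and of the four quantities
\[
e^{-a}\nabla^2e^a,\qquad \nabla a\cdot\nabla b,\qquad e^{-b}\nabla^2e^b,\qquad e^{-2b}-|\nabla b|^2,
\]
computed on the base. The Gauss curvature involves $c_{yy}$ but not $c_{rr}$, so it is bounded. The first two quantities are bounded because $a$ is even with bounded $C^2$ norm. The base components of the Einstein equations now bound the third, and the angular component bounds the fourth.

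No distributional curvature sits on the axis. Indeed, the Christoffel symbols are bounded, and the axis can be removed by cutoffs whose gradients tend to zero in $L^1_{\rm loc}$. The other statements in (a) follow from (\ref{basic}) and Lemma \ref{lcod}.
\end{proof}

\section{Regaining the general relativistic star}

Write (\ref{F1}), (\ref{F2}), (\ref{bc}), (\ref{gauss}) as $\cF_\ep(u;\rho,p)=0$. For the moment $\rho,p\in\bar Y^1$ are independent arguments, and $\cF_\ep$ takes values in $(Y^0)^2\times(\bar Y^1)^4\times\bar Y^0$. Define $\cF_0$ by dropping the terms with an explicit factor $\ep^2$ or $1/\sigma$, setting $\zeta=0$, and replacing $\phi,A$ by $\bar\phi,\bar A$ everywhere except in $\chi=\tilde\phi_y$ and $\xi=\tilde A_y$. By (\ref{basic}) and Lemma \ref{lcod},
\begin{equation}\label{split}
\cF_\ep=\cF_0+\ep^2\big(\mu_1\Delta\tilde\phi,\ \mu_2\Delta\tilde A,\ 0,\dots,0\big)+\ep\,\mathcal R_\ep ,
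\end{equation}
where $\mu_1=\bar\phi^{-1/2}(y+\bar\phi)^{-2}$, $\mu_2=\bar\phi^{-1/2}(y+\bar\phi)^{-3/2}$, and $\cF_\ep$ and $\mathcal R_\ep$ are uniformly smooth. The middle term is of order one in our norms and has to be kept in the principal part. Treating it as a perturbation would cost two derivatives at each order.

We first solve $\cF_0=0$, omitting bars in this section. Now $\phi$, $A$ and $\gamma$ are independent of $y$, and $h^{(y)}=V^{-1/2}\gamma$. Let $R$ and $J=R^t_t-R/4$ refer to $h^{(y)}$. With derivatives taken in $\gamma$, the conformal transformation laws give
\begin{align*}
V^{-1/2}R&=R(\gamma)+\tfrac32V^{-1}\Box\phi-\tfrac{15}8V^{-2}|\nabla\phi|^2,\\
-V^{-1}J&=V^{-1/2}\big(\Box A+\tfrac14R(\gamma)\big)+V^{-3/2}\big(\tfrac18\Box\phi-\tfrac12\nabla\phi\cdot\nabla A\big)-\tfrac3{32}V^{-5/2}|\nabla\phi|^2 .
\end{align*}
Differentiation in $y$ yields
\[
\partial_y(V^{-1/2}R)=-\tfrac32V^{1/2}L_{5/2}\phi,\qquad \partial_y(2J/V)=L_{3/2}A+\tfrac14V^{-2}R .
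\]
In terms of $\hat\chi=\chi-\frac23R$ and $\hat\xi=\xi+2J/V$, the first two components of $\cF_0$ are therefore
\begin{equation}\label{ident}
\partial_y(V^{-1/2}\hat\chi),\qquad \hat\xi_y+\tfrac38V^{-2}\hat\chi .
\end{equation}
The conditions at $y=0$ give $\hat\chi=0$ there. So $\hat\chi\equiv0$, and $\hat\xi$ is independent of $y$. Put $\Phi^4=\phi/(1+\phi)$, so that $h^{(1)}=\Phi^2h$ with $h=h^{(0)}$. The conditions at $y=1$ become
\[
R(\Phi^2h)=0,\qquad J(h)+6\pi(\rho+p)=\Phi^4J(\Phi^2h).
\]
Set $\Phi=\Omega\Psi$, and take derivatives in $h$. Using $R^t_t(h)=-\Box a$, we find that $\cF_0=0$ is equivalent to
\begin{equation}\label{4d}
\begin{gathered}
R(h)=8\pi(\rho-3p),\qquad \Box\Psi=\tfrac{4\pi}3(\rho-3p)\Psi,\\
\Box a-4\pi(\rho+3p)=\Omega^2\operatorname{div}\big(\Psi^2\nabla(a+\ln\Psi)\big),
\end{gathered}
\end{equation}
with $\chi$ and $\xi$ recovered by integration in $y$. This is the static form of the theory in \cite{W2,KS}. Since (\ref{ident}) holds identically, the equivalence also holds for the equations linearized at a solution.

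\begin{lemma}\label{l4d}
For every general relativistic star and all small $\Omega$, the system (\ref{matter}), (\ref{4d}) has a solution with $(a_0,\beta_0,\Psi_0-1)\in\bar X\times Z\times\bar X$, the norms being taken with $\ep=1$. It lies within $O(\Omega^2)$ of $(a_*,\beta_*,\Psi_*-1)$, satisfies $\inf\Psi_0>0$ and $\Omega\Psi_0\le\frac12$, and has an invertible linearization.
\end{lemma}

\begin{proof}
At $\Omega=0$ the star solves the first and third equations. It belongs to the stated spaces, because $a_*=O(1/r)$ and $\beta_*=O(r^{-1}\ln r)$, with corresponding bounds on derivatives.

The equation for $\Psi$ needs care, since $\rho-3p$ may be negative. With $m=\frac12S(1-S'^2)$, the Einstein equations give
\[
m'=4\pi\rho S^2S',\qquad S''=\frac m{S^2}-4\pi\rho S,\qquad a'S'=\frac m{S^2}+4\pi pS .
\]
Thus $a$ increases and $\rho$ does not increase, so $m\ge\frac{4\pi}3\rho S^3$. Let $\Psi$ be the regular solution with $\Psi(0)=1$. From $\Box\Psi=\Psi''+(a'+2S'/S)\Psi'$ and the relations above,
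\begin{equation}\label{mono}
\big(e^a(S\Psi)'\big)'=\frac{2e^a}{S^2}\Big(m-\frac{4\pi}3\rho S^3\Big)\Psi .
\end{equation}
As long as $\Psi>0$ we have $e^a(S\Psi)'\ge e^{a(0)}$, so $\Psi$ never vanishes. Outside the star $\Box a=0$, and hence $\Psi=c_1+c_2a$. Moreover $c_1=\lim e^a(S\Psi)'\ge e^{a(0)}>0$. So $\Psi_*=\Psi/c_1$ exists, is unique and has a positive lower bound, and no nonzero regular solution decays.

The system defines a $C^1$ map into $(\bar Y^0)^3$; for the matter terms this uses $\alpha<\alpha_0$. Its linearization at $\Omega=0$ is the isomorphism $(-4\cD\dot\beta-2\Delta\dot a,\ \Delta\dot\Psi,\ \Delta\dot a)$ plus lower order terms with decaying coefficients. These terms are compact, so the index is zero.

For an element of the kernel put $f=\dot a-\dot a(0)=-\dot H$. By (\ref{scal}) and (\ref{hardy}), for $r\le1$,
\[
|\Delta f|+|\cD\dot\beta|\le C\big(|f|+|f'|+|\dot\beta|+|\dot\beta'|\big)\le Cr\sup_{[0,r]}\big(|\Delta f|+|\cD\dot\beta|\big).
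\]
So $f$ and $\dot\beta$ vanish near the centre, and then everywhere by uniqueness for ordinary differential equations. Decay gives $\dot a=0$. Now $\dot\Psi$ is a decaying regular solution of the equation for $\Psi$, so it vanishes too. The implicit function theorem, with parameter $\Omega^2$, completes the proof.
\end{proof}

Any such solution also satisfies the full tensor equation
\begin{equation}\label{tensor}
G_{\mu\nu}(h)-8\pi T_{\mu\nu}=\Phi^2G_{\mu\nu}(\Phi^2h).
\end{equation}
Indeed, by (\ref{4d}) the difference $D_{\mu\nu}$ of the two sides has zero trace and $D^t_t=0$. It is divergence free, because $G_{\mu\nu}(\Phi^2h)$ is traceless and the divergence of a traceless tensor is conformally covariant. Hence $(e^aS^3D^r_r)'=0$, and regularity at the centre gives $D_{\mu\nu}=0$.

\section{Generating the five-dimensional version of a general relativistic star}

We now fix $\Omega$ and the solution of Lemma \ref{l4d}, whose quantities carry the subscript $0$. Constants may depend on $\Omega$. The passage to $\ep>0$ rests on one scalar estimate.

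\begin{lemma}\label{lslab}
Let $\kappa,\mu$ be even functions of $(r,y)$, independent of $\ep$, with bounded $C^{2,\alpha}$ norms and positive lower bounds. For small $\ep$ the operator
\[
Pf=\big(\ep^{-2}\partial_y(\kappa f_y)+\mu\Delta f,\ \ \ep^{-2}f_y|_{y=0},\ \ \ep^{-2}f_y|_{y=1}\big)
\]
is an isomorphism $X\to Y^0\times(\bar Y^1)^2$ with uniformly bounded inverse.
\end{lemma}

\begin{proof}
Elements of $X$ decay, so $P$ is injective by the maximum principle and Hopf's lemma. Take data $(F,g_0,g_1)$ of norm one. Put $\mu^\sharp=\int_0^1\mu\,dy$ and $\Pi v=(\mu^\sharp)^{-1}\int_0^1\mu v\,dy$. Using (\ref{hardy}), define $U\in\bar X$ by
\[
\mu^\sharp\Delta U=\int_0^1F\,dy-\kappa|_{y=1}\,g_1+\kappa|_{y=0}\,g_0 .
\]
In the variable $z=x/\ep\in\mathbb R^3$, where $r=|x|$, consider the problem
\begin{equation}\label{fast}
\partial_y(\kappa v_y)+\mu\Delta_zv-\mu\Pi v=F-\mu\Delta U,\qquad v_y|_{y=j}=g_j\quad(j=0,1).
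\end{equation}
Its bilinear form is
\[
B(v,\psi)=\int\big(\kappa v_y\psi_y+\nabla_zv\cdot\nabla_z(\mu\psi)+\mu\psi\,\Pi v\big)\,dz\,dy .
\]
Poincar\'e's inequality gives $\int\mu v^2dy\le C\int v_y^2dy+\mu^\sharp(\Pi v)^2$, and $\nabla_z\mu=O(\ep)$. So $B$ is uniformly coercive on $H^1$. The data are square integrable, and the Lax--Milgram theorem gives a unique solution, which is radial.

Let $W=e^{-\lambda\langle z-z_0\rangle}$. Multiplication by $W$ commutes with $\Pi$. For a small fixed $\lambda>0$ we therefore have $\|Wv\|_{H^1}^2\le CB(v,W^2v)$. Since $\langle\ep z_0\rangle\le2\langle\ep z\rangle\langle z-z_0\rangle$, the bounds on the data give
\[
\|Wv\|_{H^1}\le C\langle\ep z_0\rangle^{-2-\delta}.
\]
Now apply the local $L^p$ and Schauder estimates for the Neumann problem \cite{ADN} on cylinders of fixed size around $z_0$, treating $\mu\Pi v$ as a source. Since $\Pi$ is bounded on $L^p$ and $C^\alpha$ of each cylinder, finitely many steps give $\|v\|_{Y^2}\le C$.

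Integrating (\ref{fast}) in $y$ and using the definition of $U$, we get $\int\mu\Delta_zv\,dy=\mu^\sharp\Pi v$. Thus
\[
(\Delta_z-1)(\mu^\sharp\Pi v)=\int_0^1(2\nabla_z\mu\cdot\nabla_zv+v\Delta_z\mu)\,dy=O(\ep)\quad\text{in }\bar Y^0 .
\]
Convolution with $e^{-|z|}/(4\pi|z|)$ is uniformly bounded on $\bar Y^0$, so $\Pi v=O(\ep)$. Hence
\[
P(U+\ep^2v)=(F+\mu\Pi v,\ g_0,\ g_1)
\]
differs from the data by $O(\ep)$. A Neumann series gives a uniformly bounded right inverse.
\end{proof}

\subsection*{An approximate solution}

The functions $\chi_0,\xi_0$ are integrals in $y$ of expressions linear in $\Box\phi_0$, $\Box A_0$, $|\nabla\phi_0|^2$ and $\nabla\phi_0\cdot\nabla A_0$. By (\ref{4d}), the second derivatives can be replaced by $\rho_0$, $p_0$ and terms quadratic in first derivatives. So $\chi_0$, $\xi_0$ and their $y$-derivatives have local $C^{1,\alpha}$ norms $O(\jr^{-2-\delta})$. Let $\chi_0^\ep,\xi_0^\ep$ be their mollifications in $r$ at scale $\ep$, with an even kernel, and set
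\[
u_{\rm ap}=\Big(\phi_0+\ep^2\int_0^y\chi_0^\ep\,dy,\ \ A_0+\ep^2\int_0^y\xi_0^\ep\,dy,\ \ \beta_0\Big).
\]
This family is bounded in our norms. The mollification errors are $O(\ep)$ in $Y^1$, and the middle term of (\ref{split}) is $O(\ep)$ in $Y^0$. Hence $\cF_\ep(u_{\rm ap};\rho_0,p_0)=O(\ep)$.

Under our hypotheses the map $H\mapsto\hat\rho(H)$ need not be differentiable into $\bar Y^1$, so we first replace it by an affine map. Let $k_\ep$ be the mollification of $\hat\rho'(H_0)$ at scale $\ep$. It has bounded support, and
\begin{equation}\label{keps}
\sup|k_\ep-\hat\rho'(H_0)|+\|\ep k_\ep'\|_{0,2+\delta}=O(\ep^{\alpha_0}).
\end{equation}
With $H=H_c+\bar a(0)-\bar a$ and $e=(e_1,e_2)\in(\bar Y^1)^2$, define the uniformly smooth map
\[
\cG(u,e)=\cF_\ep\big(u;\ \rho_0+k_\ep(H-H_0)+e_1,\ \ p_0+(\rho_0+p_0)(H-H_0)+e_2\big).
\]

\begin{lemma}\label{linv}
For small $\ep$, the operator $D_u\cG(u_{\rm ap},0)$ has a uniformly bounded inverse.
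\end{lemma}

\begin{proof}
By (\ref{split}) this operator is $\cL+\cK+O(\ep)$, with $\cL$ and $\cK$ as follows. With $V_0=y+\phi_0$, the components of $\cL\dot u$ are
\[
\ep^{-2}\partial_y(V_0^{-1/2}\dot\phi_y)+\mu_1\Delta\dot\phi,\qquad
\ep^{-2}\big(\dot A_{yy}+\tfrac38V_0^{-2}\dot\phi_y\big)+\mu_2\Delta\dot A,
\]
the four boundary values of $\ep^{-2}\dot\phi_y$ and $\ep^{-2}\dot A_y$, and
\[
-4\cD\dot\beta-2\Delta\big(\dot A-\dot\phi/(4\phi_0)\big)\big|_{y=0}.
\]
This system is triangular. We solve for $\dot\phi$ and then $\dot A$ by Lemma \ref{lslab}, and for $\dot\beta$ by (\ref{hardy}). So $\cL^{-1}$ is uniformly bounded.

The operator $\cK$ collects the other terms in the linearization of $\cF_0$, and involves only $w=\dot u|_{y=0}$. It multiplies $w$ and $w(0)$ by coefficients of size $\jr^{-2-\delta}$, and $w'$ by coefficients of size $\jr^{-1-\delta}$. The derivative $w'$ does not occur in the four boundary components. Hence $\cK$ is compact for each $\ep$, and
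\begin{equation}\label{Kest}
\|\cK\dot u\|\le C\sup_r\big(|w|+\jr|w'|\big)+C\ep\|\dot u\| .
\end{equation}
Thus $\cL+\cK$ has index zero, and it suffices to bound it uniformly from below.

Suppose instead that $\ep_j\to0$, $\|\dot u_j\|=1$ and $\|(\cL+\cK)\dot u_j\|\to0$. Along a subsequence, $w_j\to w$ in $C^1_{\rm loc}$, and $w_j''$ and $w_j'/r$ converge weak-$*$ with the bound $C\jr^{-2-\delta}$. We may also assume that $\dot\chi_j$, $\dot\xi_j$ and their $y$-derivatives converge weak-$*$ in $L^\infty$. Their boundary values then converge weakly to those of the limits. The middle term of (\ref{split}) tends to zero in distributions, since it is $\ep_j^2$ times a fixed $C^2$ coefficient times the Laplacian of a bounded function.

By (\ref{keps}), the limit therefore solves the linearization of $\cF_0=0$ with the matter (\ref{matter}). So $w$ gives a solution of the linearization of (\ref{4d}). Because $\Omega\Psi_0<1$, those equations express $\Delta\dot\Psi$, $\Delta\dot a$ and $\cD\dot\beta$ through lower order terms. By (\ref{hardy}) the solution lies in the spaces of Lemma \ref{l4d}, and so $w=0$.

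Since $|w_j|+\jr|w_j'|\le C\jr^{-\delta}$, local convergence and (\ref{Kest}) now give $\|\cK\dot u_j\|\to0$. Then $\|\cL\dot u_j\|\to0$, which contradicts the bound on $\cL^{-1}$.
\end{proof}

\subsection*{Proof of the theorem}

The map $\cG$ is uniformly smooth and $\cG(u_{\rm ap},0)=O(\ep)$. By Lemma \ref{linv} and the contraction principle, for $\|e\|\le\ep$ there is a solution $u(e)$ of $\cG(u,e)=0$. It depends continuously on $e$ and satisfies
\begin{equation}\label{err}
\|u(e)-u_{\rm ap}\|\le C\ep .
\end{equation}
Its matter obeys (\ref{matter}) precisely when $e$ is a fixed point of
\[
N(e)=\big(\hat\rho(H)-\rho_0-k_\ep(H-H_0),\ \ \hat p(H)-p_0-(\rho_0+p_0)(H-H_0)\big),
\]
where $H$ is computed from $u(e)$.

By (\ref{err}), $H-H_0=O(\ep)$ in $C^2$. For small $\Omega$ the limit of $H_0$ at infinity is negative, as it is for the star $h_*$. So $N(e)$ is supported in a fixed interval. Taylor's formula and (\ref{keps}) give $\sup|N(e)|=O(\ep^{1+\alpha_0})$. The derivatives $(\hat\rho(H)-\rho_0)'$ and $(\hat p(H)-p_0)'$ are bounded in $C^{\alpha_0}$ and tend to zero uniformly, so they tend to zero in $C^\alpha$. Using (\ref{keps}) for the other terms, we obtain $\|\ep N(e)'\|_{0,2+\delta}=o(\ep)$, uniformly in $e$.

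Thus $N$ maps the ball $\|e\|\le\ep$ into itself when $\ep$ is small. For fixed $\ep$ its image is bounded in $C^{1,\alpha_0}$, so $N$ is compact and continuous in $(\bar Y^1)^2$. Schauder's fixed point theorem gives a fixed point. By Lemma \ref{lprop}, the corresponding metric solves (\ref{5d}) and satisfies (a).

Part (b) follows from (\ref{err}) and Lemma \ref{l4d}. The norms of $\bar X$ and $Z$ control the orthonormal components of the Einstein tensor of (\ref{brane}), including at the centre. So (\ref{err}) and (\ref{tensor}) give
\[
-\mathcal E_{\mu\nu}=G_{\mu\nu}-8\pi T_{\mu\nu}+O(\ell^2)=\Omega^2\Psi_0^2\,G_{\mu\nu}(\Psi_0^2h_0)+O(\ell).
\]
By Lemma \ref{l4d}, replacing $(h_0,\Psi_0)$ by $(h_*,\Psi_*)$ costs $O(\Omega^4)$. This proves (c).

Finally let $\hat\rho\in C^4$. Elliptic regularity in (\ref{4d}) gives $a_0,\Psi_0\in C^{3,\alpha}$. So $\chi_0,\xi_0$ are $C^{2,\alpha}$ with the same decay, and we omit the mollification. At $u_{\rm ap}$ the middle term of (\ref{split}) is then $O(\ep^2)$, as are the $r$-derivatives of $\phi-\bar\phi$ and $A-\bar A$. The same holds for $\zeta_r$, by (\ref{cod}) and the first expression in (\ref{tau}). The residual is therefore $O(\ep^2)$. After substitution of (\ref{matter}), $\cF_\ep$ has a uniformly Lipschitz derivative, and Lemma \ref{linv} holds with $k_\ep=\hat\rho'(H_0)$. The contraction principle gives a solution within $O(\ep^2)$ of $u_{\rm ap}$, unique in a ball whose radius is independent of $\ep$. \hfill$\square$

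\medskip
In practice the star and its bulk are obtained, within the error (\ref{err}), as follows.
\begin{itemize}
\item Step 1: Choose a general relativistic star and solve the linear equation for $\Psi_*$ on it.
\item Step 2: Continue $(h_*,\Psi_*)$ to a solution of the ordinary differential equations (\ref{4d}).
\item Step 3: Put $\phi_0=\Phi_0^4/(1-\Phi_0^4)$ and $A_0=a_0+\frac14\ln\phi_0$, and find $\chi_0,\xi_0$ from (\ref{ident}) and (\ref{bc}).
\item Step 4: Read off the bulk metric from (\ref{ansatz}) and (\ref{tau}), and the Weyl stresses from (\ref{tensor}).
\end{itemize}

\section{Conclusions and outlook}

We have shown that every general relativistic star with a monotone $C^{1,\alpha_0}$ equation of state has a braneworld version solving the complete five-dimensional problem. Neither small compactness nor stability of the star is required. General relativity is regained when $\Omega\to0$ and $\sigma\to\infty$ fast enough. The estimate (\ref{err}) also justifies, for these stars, the leading order of the expansion in \cite{W2,KS}.

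The Weyl stresses are given by (\ref{closure}) and are no longer a matter of choice. Their leading term never vanishes identically. Otherwise $\Psi_*^2h_*$ would be a spherical vacuum metric with a regular centre, hence flat, and the Schwarzschild exterior would be conformally flat. At fixed small $\Omega$ and large $\sigma$ our solutions therefore differ from the minimally deformed ones of \cite{O9}, whose Weyl stresses are $O(1/\sigma)$.

Some questions remain open. Density jumps are incompatible with bounded bulk curvature, but the borderline case of a merely Lipschitz density is not covered. The thresholds $\Omega_0$ and $\ell_0$ are not explicit. The first must be expected to depend on the star, since \cite{W2} finds numerically that, at fixed separation, the branes meet for sufficiently compact incompressible stars. Most importantly, our constants are not uniform as $\Omega\to0$ at fixed $\ell$, so the theorem does not cover the single-brane model. Proving that the stars found numerically in \cite{W1} exist would require control of the geometry up to the Poincar\'e horizon.

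\end{document}
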